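# Representing claims for coherent risk measures: a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacka and Berkaoui state that, for a coherent risk measure and a finite portfolio of numéraires, time-consistency, representability by trading and m-stability are equivalent, in both a weak and a strong version. As printed, both versions are false; the strong one fails on a four-point space. The equivalence becomes true if the stability condition allows overlapping weights and a lower limit in the definition of time-consistency is read as a limit. We prove the corrected theorem on an arbitrary probability space, for both versions at once. The one substantial implication is a one-period Hahn–Banach argument that constructs the hedge directly.

## 1. Introduction

### Previous results

For one numéraire, time-consistency of a coherent risk measure is equivalent to stability of its test measures under pasting, or m-stability. This is due to Delbaen [3]; see also Artzner et al. [1]. Feinstein and Rudloff [4] give an analogue for set-valued risk measures, with different definitions.

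Jacka and Berkaoui [5] introduced weak and strong time-consistency, representation and m-stability with respect to a finite portfolio $V$. Their main theorem asserts that the three are equivalent [5, Theorems 7.6 and 7.8]. It is restated with stopping times in Theorems 7.11 and 7.16, and with cones of consistent prices in Theorem 7.12.

The most recent treatments I know are by Jacka, Armstrong and Berkaoui: [6, Theorem 2.17] for the weak ("predictable") version and [7, Theorem 3.13] for the strong ("optional") version. They use variants of the definition of time-consistency. All three papers characterise stability through "pre-images" of the dual cone and then compute the polars of these pre-images. The paper [7] also uses random closed cones and a closedness theorem for sums of cones in $L^0$.

### What is new

The printed theorem cannot be proved, because m-stability as defined in [5, 6, 7] implies neither representation nor time-consistency. I know of no earlier correction. This paper contains the following.

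1. **A short proof of the corrected equivalence** (Theorem 1, Section 3). It is a single cycle of implications. It needs no pre-images, stable hulls, random sets or closedness theorems. Its tools are the Hahn–Banach theorem, the Yosida–Hewitt decomposition and Gaussian elimination.
2. **Counterexamples showing that both corrections are needed** (Section 4). Of the six implications between the three printed conditions, only the two that start from representation hold in general. Theorem 1 contains those two, and it contains [5, Theorem 7.12] unchanged.
3. **Cases where the original statements survive** (Section 5). These include the weak theorem on countable spaces and the separability theorem [5, Theorem 7.27], which gets a direct proof.

The separate construction of a risk measure from a bid–ask process [5, Section 8] is not considered here.

## 2. The theorem

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t=0}^T,P)$ be a filtered probability space with $T\ge1$ and $\mathcal F=\mathcal F_T$. Write $E_t=E[\,\cdot\mid\mathcal F_t]$. As in [5], positive claims are liabilities.

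Let $\mathcal A$ be the time-zero acceptance set of a relevant coherent risk measure with the Fatou property. Thus $\mathcal A\subset L^\infty$ is a weak\*-closed convex cone containing $L^\infty_-$, and its polar
$$D=\{Z\in L^1: E[ZX]\le0\text{ for all }X\in\mathcal A\}\subset L^1_+$$
contains a strictly positive element. Also, $\mathcal A$ is stable under multiplication by $L^\infty_+(\mathcal F_0)$. This last property is automatic when $\mathcal F_0$ is trivial, and it is necessary for condition (R) below.

Put
$$\mathcal A_t=\{X\in L^\infty:E_t[ZX]\le0\text{ for all }Z\in D\}.$$
Then $\mathcal A=\mathcal A_0\supset\dots\supset\mathcal A_T=L^\infty_-$, the first equality by the bipolar theorem.

A *numéraire* is a positive random variable $v$ with $v,1/v\in L^\infty$. The time-$t$ price in units of $v$ is
$$\rho^v_t(X)=\operatorname*{ess\,sup}_{Z\in D,\ Z>0}\frac{E_t[ZX]}{E_t[Zv]},\qquad \rho_t=\rho_t^1 .$$
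The strictly positive elements are dense in $D$, so $\mathcal A_t=\{\rho^v_t\le0\}$. The formula shows that $\rho_t^v$ is subadditive and that $\rho^v_t(X+mv)=\rho^v_t(X)+m$ for $m\in L^\infty(\mathcal F_t)$. It also gives the Fatou property: $\rho_t^v(X)\le\liminf\rho_t^v(X_n)$ if $X_n\to X$ boundedly and almost surely.

Fix a vector of numéraires $V=(v^1,\dots,v^d)$ with $v^1=1$, and let $e_1=(1,0,\dots,0)$. Fix $\eta=1$ for the **weak** version or $\eta=0$ for the **strong** version. Define
$$\pi_sW=E_s[WV],\qquad \mathcal A(V)=\{Y\in L^\infty(\mathcal F;\mathbb R^d):Y\cdot V\in\mathcal A\},$$
$$K_t=\{Y\in L^\infty(\mathcal F_{t+\eta};\mathbb R^d):Y\cdot V\in\mathcal A_t\},\qquad 0\le t\le T-\eta .$$

**Theorem 1.** *The following are equivalent.*

**(T) Time-consistency.** *For all $t<T$, $v\in\{v^1,\dots,v^d\}$ and $X\in L^\infty$, there are sequences $X_n\in L^\infty$ and $Y_n\in L^\infty(\mathcal F_{t+\eta};\mathbb R^d)$ with*
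$$X_n\to X\ \text{weak}^*,\qquad X_n-Y_n\cdot V\in\mathcal A_{t+1},\qquad \rho_t^v(Y_n\cdot V)\to\rho_t^v(X)\ \text{a.s.}$$

**(R) Representation.** *$\mathcal A(V)$ is the $\sigma(L^\infty,L^1)$-closure of $K_0+\dots+K_{T-\eta}$.*

**(C) Consistent prices.** *There are closed convex cones $H_t\subset L^1(\mathcal F_{t+\eta};\mathbb R^d)$, with $H_t$ stable under multiplication by $L^\infty_+(\mathcal F_t)$, such that*
$$D=\{Z\in L^1:\pi_{t+\eta}Z\in H_t\text{ for }0\le t\le T-\eta\}.$$

**(S) Stability.** *Whenever $0\le t<T$, $Z,Z_1,\dots,Z_k\in D$ and $\alpha_1,\dots,\alpha_k\in L^0_+(\mathcal F_{t+1})$ are such that $W=\sum_j\alpha_jZ_j$ is integrable and $\pi_{t+\eta}W=\pi_{t+\eta}Z$, we have $W\in D$.*

*Moreover, it suffices to check (S) for bounded $\alpha_j$, and in (T) one can take $X_n\uparrow X$.*

There are two differences from [5].

- The m-stability of [5, Definition 5.19], which we call **(S₀)**, imposes (S) only when each $\alpha_j$ vanishes outside the $j$th cell of an $\mathcal F_{t+\eta}$-measurable partition. (We have shifted the time index by $\eta$. For $\eta=1$, [5] also includes $\mathcal F_0$-measurable weights, for which the condition is automatic.)
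- In (T), [5] writes $\liminf_n\rho^v_t(Y_n\cdot V)=\rho_t^v(X)$, although the proof of its Theorem 7.8 treats this lower limit as a limit.

## 3. Proof of Theorem 1

### Two tools

Let $\mathcal G\subset\mathcal F$ be a $\sigma$-algebra. A bounded linear functional $\sigma$ on $L^\infty(\mathcal G)$ is *singular* if there are $A_n\in\mathcal G$ with $P(A_n)\to0$ and $\sigma(a)=\sigma(a1_{A_n})$ for all $a$ and $n$.

**Yosida–Hewitt decomposition** [9]. *Every bounded linear functional on $L^\infty(\mathcal G)$ is uniquely the sum of a regular part $a\mapsto E[af]$, with $f\in L^1(\mathcal G)$, and a singular part. Both parts of a positive functional are positive.*

Splitting a Lagrange multiplier in this way is a familiar device in stochastic programming; see Rockafellar and Wets [8]. The second tool is a standard piece of conditional linear algebra (compare [2]).

**Lemma 2.** *Let $N\subset L^0(\mathcal G;\mathbb R^d)$ be an $L^\infty(\mathcal G)$-submodule and let $\lambda:N\to L^0(\mathcal G)$ be $L^\infty(\mathcal G)$-linear. Then there is $Y\in L^0(\mathcal G;\mathbb R^d)$ with $\lambda(z)=Y\cdot z$ for all $z\in N$.*

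*Proof.* Use induction on $d$, the case $d=0$ being trivial. By the induction hypothesis, after subtracting an inner product we may assume that $\lambda=0$ on $N'=\{z\in N:z^d=0\}$. For $z,w\in N$, the vector $(w^dz-z^dw)/(1+|z^d|+|w^d|)$ lies in $N'$. Hence
$$w^d\lambda(z)=z^d\lambda(w).$$
Choose a sequence $w_k\in N$ for which $A=\bigcup_k\{w_k^d\ne0\}$ has maximal probability. Then every $z^d$ vanishes a.s. outside $A$. On $A$ put $y=\lambda(w_k)/w_k^d$, where $k$ is the first index with $w_k^d\neq0$. Put $y=0$ elsewhere. Then $\lambda(z)=yz^d$ holds on $A$ by the displayed identity, and outside $A$ because $1_{A^c}z\in N'$. ∎

### (S) ⇒ (T)

Fix $t$, $v$ and $X$. Since $\rho_t^v(X)v$ is the value of a bounded $\mathcal F_t$-measurable portfolio, we may subtract it and assume $\rho_t^v(X)=0$. In particular $X\in\mathcal A_t$.

Write $\mathcal G=\mathcal F_{t+\eta}$ and $\pi=\pi_{t+\eta}$. All we use about $\mathcal G$ is that $\mathcal F_t\subset\mathcal G\subset\mathcal F_{t+1}$. Consider the convex cones of finite sums
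$$B=\Big\{\sum_j1_{F_j}Z_j: F_j\in\mathcal F_t,\ Z_j\in D\Big\}\subset C=\Big\{\sum_j\alpha_jZ_j:\alpha_j\in L^\infty_+(\mathcal F_{t+1}),\ Z_j\in D\Big\}.$$
The space $N=\pi C-\pi C$ is an $L^\infty(\mathcal G)$-module.

**Step 1: use stability.** We claim that
$$W\in C,\quad\pi W\in\pi B\quad\Longrightarrow\quad E[WX]\le0.\tag{1}$$
Write $\pi W=\sum_j1_{F_j}\pi Z_j$. Since $D$ is a convex cone, we may take the $F_j\in\mathcal F_t$ to form a partition. Then $1_{F_j}W+1_{F_j^c}Z_j$ belongs to $C$ and has the same image under $\pi$ as $Z_j$. By (S) with bounded weights, it belongs to $D$. Testing it against $1_{F_j}X\in\mathcal A$ gives $E[1_{F_j}WX]\le0$. Summing over $j$ proves (1).

**Step 2: apply Hahn–Banach.** For $z\in N$ put
$$p(z)=\inf\{-E[WX]: W\in C,\ z+\pi W\in\pi B\}.$$
An admissible $W$ always exists. Indeed, if $z=\pi(\sum_j\alpha_jZ_j)-\pi W'$ with $W'\in C$, take
$$W=W'+\sum_j(\|\alpha_j\|_\infty-\alpha_j)Z_j .$$
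If $W$ is admissible for $z$ and $\tilde W$ for $-z$, then (1) gives $-E[WX]\ge E[\tilde WX]$. So $p$ is finite. It is sublinear because $B$ and $C$ are convex cones.

By the algebraic Hahn–Banach theorem there is a linear functional $\ell\le p$ on $N$. Each $W\in C$ is admissible for $-\pi W$, and $0$ is admissible for each element of $\pi B$. Therefore
$$\ell(\pi W)\ge E[WX]\quad(W\in C),\qquad\qquad \ell(\pi W)\le0\quad(W\in B).\tag{2}$$

**Step 3: turn $\ell$ into a portfolio.** For $W\in C$, the functional
$$a\mapsto\ell(a\,\pi W)-E[aWX],\qquad a\in L^\infty(\mathcal G),\tag{3}$$
is positive by (2), since $aW\in C$ for $a\ge0$. It is therefore bounded. Hence $a\mapsto\ell(az)$ is bounded for every $z\in N$. Let $\lambda(z)\in L^1(\mathcal G)$ be the density of its regular part.

Uniqueness of the decomposition makes $\lambda$ an $L^\infty(\mathcal G)$-linear map. By Lemma 2, $\lambda(z)=Y\cdot z$ for some $Y\in L^0(\mathcal G;\mathbb R^d)$. The regular part of (3) has a nonnegative density, and its singular part is nonnegative at $a=1$. These two facts read
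$$E[WX\mid\mathcal G]\le Y\cdot\pi W,\qquad E[Y\cdot\pi W]\le\ell(\pi W)\qquad(W\in C).\tag{4}$$

**Step 4: truncate.** Let $c=\|X\|_\infty$ and $G_n=\{|Y|\le n\}\in\mathcal G$. Put
$$X_n=1_{G_n}X-c1_{G_n^c},\qquad Y_n=1_{G_n}Y-c1_{G_n^c}e_1 .$$
Then $X_n\uparrow X$ boundedly, and hence weak\*. For $W\in C$, (4) gives
$$E[W(X_n-Y_n\cdot V)]=E\big[1_{G_n}\big(E[WX\mid\mathcal G]-Y\cdot\pi W\big)\big]\le0 .$$
Thus $X_n-Y_n\cdot V\in\mathcal A_{t+1}$.

For $W\in B$, (4) gives $Y\cdot\pi W\ge-c\,e_1\cdot\pi W$, so $Y_n\cdot\pi W\le Y\cdot\pi W$. By (4) and (2),
$$E[W\,Y_n\cdot V]=E[Y_n\cdot\pi W]\le E[Y\cdot\pi W]\le\ell(\pi W)\le0 .$$
Thus $Y_n\cdot V\in\mathcal A_t$. Since $\mathcal A_{t+1}\subset\mathcal A_t$, subadditivity yields
$$\rho_t^v(X_n)\le\rho_t^v(Y_n\cdot V)\le0=\rho_t^v(X).$$
The Fatou property now gives $\rho_t^v(Y_n\cdot V)\to\rho_t^v(X)$ a.s.

### (T) ⇒ (R)

Let $K$ be the weak\* closure of $\sum_tK_t$. Clearly $K\subset\mathcal A(V)$. The cone $K_{T-\eta}$ contains every bounded $Y$ with $Y\cdot V\le0$. Hence $Y\in K$ if and only if $(Y\cdot V)e_1\in K$.

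It follows that the weak\*-closed convex cone $\mathcal A'=\{X:Xe_1\in K\}$ contains $\mathcal A_T$ and every $K_t\cdot V$. It also follows that (R) holds once $\mathcal A_0\subset\mathcal A'$.

Suppose $\mathcal A_{t+1}\subset\mathcal A'$ and let $X\in\mathcal A_t$. Take $X_n,Y_n$ from (T) with $v=1$. Then $r_n=\rho_t(Y_n\cdot V)^+\to0$ a.s. With $F_n=\{r_n\le1\}\in\mathcal F_t$,
$$1_{F_n}(X_n-r_n)=1_{F_n}(Y_n-r_ne_1)\cdot V+1_{F_n}(X_n-Y_n\cdot V)\in K_t\cdot V+\mathcal A_{t+1}\subset\mathcal A'.$$
A weak\*-convergent sequence is norm bounded, so the left side tends weak\* to $X$. Hence $\mathcal A_t\subset\mathcal A'$, and backward induction gives $\mathcal A_0\subset\mathcal A'$.

### (R) ⇒ (C)

Let $H_t$ be the polar of $K_t$ in $L^1(\mathcal F_{t+\eta};\mathbb R^d)$. Like $K_t$, it is stable under $L^\infty_+(\mathcal F_t)$. We have $Z\in D$ if and only if $E[Z\,Y\cdot V]\le0$ for all $Y\in\mathcal A(V)$. By (R), it suffices to test $Y\in K_t$ for each $t$. For such $Y$ we have $E[Z\,Y\cdot V]=E[Y\cdot\pi_{t+\eta}Z]$, which gives (C).

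### (C) ⇒ (S)

Let $t$, $W$ and $Z$ be as in (S). For $s\le t$ we have $\pi_{s+\eta}W=\pi_{s+\eta}Z\in H_s$. For $t<s\le T-\eta$, the vector $\pi_{s+\eta}W$ is the $L^1$-limit of $\sum_j(\alpha_j\wedge n)\,\pi_{s+\eta}Z_j\in H_s$. Hence $W\in D$. ∎

## 4. Both corrections are needed

### The printed stability condition is too weak

The first two examples share a framework. Let $T=2$ and $\Omega=I\times J$, with coordinates $(x,y)$, $J$ finite and $P$ uniform. Let $\mathcal F_0$ be trivial and $\mathcal F_1=\sigma(x)$. Let $D$ consist of the nonnegative functions of $y$ alone. Then
$$\rho_0(X)=\max_{j\in J}E[X(x,j)],\qquad \mathcal A_1=L^\infty_- .$$
In each example we exhibit probability densities $W^*$ and $Z^*$ and a claim $X$ with
$$Z^*\in D,\qquad \pi_\eta W^*=\pi_\eta Z^*,\qquad \rho_0(X)=0<E[W^*X].\tag{5}$$

This rules out (R) and (T) without appeal to Theorem 1. For bounded $\mathcal F_\eta$-measurable $Y$,
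$$E[W^*\,Y\cdot V]=E[Z^*\,Y\cdot V]\le\rho_0(Y\cdot V).$$
So $Y\mapsto E[W^*\,Y\cdot V]$ is nonpositive on $K_0$. It is nonpositive on the other $K_t$ because $\mathcal A_1=L^\infty_-$. It is positive at $Xe_1\in\mathcal A(V)$, so (R) fails.

Likewise, if $X_n\to X$ weak\* and $X_n\le Y_n\cdot V$, then $\liminf\rho_0(Y_n\cdot V)\ge E[W^*X]>0$. So (T) fails, even with a lower limit.

**Example 3 (strong version, four points).** Let $\eta=0$, $I=J=\{-1,1\}$ and $V=(1,2+x,2+y)$. Take
$$W^*=1+xy,\qquad Z^*=1,\qquad X=xy .$$
Then $\pi_0W^*=\pi_0Z^*=(1,2,2)$, $\rho_0(X)=0$ and $E[W^*X]=1$. So (5) holds.

Nevertheless (S₀) holds.

- At $t=0$ the partition is trivial, so $W=\alpha(x)z(y)$. The condition $\pi_0W=\pi_0Z$ gives $E[\alpha x]\,E[z]=E[Zx]=0$. Thus $\alpha$ is constant or $z=0$, and $W\in D$.
- At $t=1$, the identity $W=E_1W+yE_1[Wy]$ shows that $\pi_1W=\pi_1Z$ forces $W=Z$.

**Example 4 (weak version, two assets).** Let $\eta=1$, $I=[0,1]$, $J=\{0,1,2\}$ and $V=(1,1+g)$, where
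$$g(x,0)=0,\qquad g(x,1)=1,\qquad g(x,2)=x .$$
Take
$$W^*=3(1-x)1_{\{y=0\}}+3x1_{\{y=1\}},\qquad Z^*=3\cdot1_{\{y=2\}},\qquad X=(2x-1)1_{\{y=1\}} .$$
Then $\pi_1W^*=\pi_1Z^*=(1,1+x)$, $\rho_0(X)=0$ and $E[W^*X]=\int_0^1x(2x-1)\,dx=1/6$. So (5) holds.

Again (S₀) holds. At $t=1$ it is trivial, since $\pi_2$ is injective. For $t=0$, note that an element $Z\in D$ with values $z_0,z_1,z_2$ satisfies
$$3E_1Z=z_0+z_1+z_2,\qquad 3E_1[Zg]=z_1+z_2x .$$
Suppose $Z,Z'\in D$ and $\alpha\,\pi_1Z'=\pi_1Z$ on a set $F\in\mathcal F_1$ of positive measure. If $Z'=0$, then $Z=0$. Otherwise the first formula makes $\alpha$ equal to a constant $a$ on $F$. The second then gives $az_1'=z_1$ and $az'_2=z_2$, and so $aZ'=Z$. In either case $\alpha Z'=Z$ on $F$. Hence every $W$ admitted by (S₀) equals $Z$.

**The stopping-time forms.** Theorems 7.11 and 7.16 of [5], and the papers [6, 7], phrase stability by pasting $\alpha Z'$ onto $Z$ at a stopping time $\tau$. These conditions follow from (S₀): replace $Z$ by $\alpha Z'$ on $\{\tau=0\},\{\tau=1\},\dots$ in turn. Thus Example 3 refutes [5, Theorems 7.6 and 7.16] and [7, Theorem 3.13]. Example 4 refutes [5, Theorems 7.6 and 7.11] and [6, Theorem 2.17].

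**Where the original argument breaks.** The proof of [5, Theorem 6.13] applies the identity $(\bigcap_tM_t)^*=\overline{\sum_tM_t^*}$ to the pre-images $M_t$. This identity is valid for closed convex cones. But $M_t$ is built from single multiples $\alpha Z$ and need not be convex. In Example 3, $1+xy$ is a sum of two nonnegative products $\alpha(x)z(y)$ and is not itself such a product.

### The lower limit must be a limit

**Example 5.** Let $V=(1)$ and let $\eta$ be either value. Suppose there are $\mathcal F_0$-measurable independent symmetric signs $\varepsilon_1,\varepsilon_2,\dots$ Given $t$ and $X$, put
$$b=\|X\|_\infty-\rho_t(X)\ge0,\qquad X_n=X+b\varepsilon_n,\qquad Y_n=\|X\|_\infty+b\varepsilon_n .$$
Then $X_n\to X$ weak\*, $X_n-Y_n\le0$, and $\liminf\rho_t(Y_n)=\liminf Y_n=\rho_t(X)$ a.s. So on such a space the lower-limit version of (T) holds for *every* risk measure.

Now take the space of Example 3 and adjoin an independent uniform variable $u$ to $\mathcal F_0$. Let $D$ consist of the nonnegative integrable functions of $(u,y)$. Then $W=1+xy$ and $Z=1$ violate (S) at $t=0$. Hence (R) fails by Theorem 1, and (S₀) fails by Proposition 6(b) below.

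## 5. Where the original statements survive

**Proposition 6.** *Condition (S₀) is equivalent to the conditions of Theorem 1 in each of these cases:*

*(a) $\eta=1$ and $\mathcal F_1,\dots,\mathcal F_{T-1}$ are generated by countable partitions;*

*(b) $d=1$.*

*Proof.* Clearly (S) implies (S₀). Assume (S₀), and let $t$, $W$, $Z$ be as in (S), with bounded weights. If $\eta=1$ and $t=T-1$, then $W=Z$, so we may ignore that case.

(a) On each atom of $\mathcal F_{t+1}$, $W$ agrees with an element of $D$. By (S₀), the variable equal to $W$ on the first $n$ atoms and to $Z$ elsewhere belongs to $D$. These variables converge to $W$ in $L^1$.

(b) First let $\eta=1$. Round the weights up to multiples of $1/n$. This gives $W_n\ge W$ with $W_n\to W$ in $L^1$. Each $W_n$ agrees with an element of $D$ on each cell of a finite $\mathcal F_{t+1}$-measurable partition. Put $\beta_n=E_{t+1}W/E_{t+1}W_n\in[0,1]$, with $0/0=0$. Then $\beta_nW_n\in D$ by (S₀), and
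$$\|W_n-\beta_nW_n\|_1=E[W_n-W]\to0 .$$
Hence $W\in D$.

Now let $\eta=0$. Strong (S₀) implies weak (S₀), and therefore weak (S). Take a strictly positive $Z^0\in D$ and put $Z'=Z^0E_{t+1}W/E_{t+1}Z^0$. Since $E_tZ'=E_tZ$, strong (S₀) gives $Z'\in D$. Since $E_{t+1}W=E_{t+1}Z'$, weak (S) gives $W\in D$. ∎

Case (b) shows that the corrected condition still reduces to Delbaen's when $d=1$ and $\eta=1$.

If $\mathcal F_t$ is generated by a countable partition, the lower limit also suffices in (T) ⇒ (R). For each atom $F$, pass to a subsequence along which $r_n\to0$ on $F$. The same argument, multiplied by $1_F$, gives $1_FX\in\mathcal A'$, and summing over the atoms gives $X\in\mathcal A'$. Together with case (a), this proves the weak theorem exactly as printed when $\Omega$ is countable.

### Countable portfolios

For a countable set $U$ of numéraires, read (T) with each $Y_n$ holding finitely many assets of $U$. Read (S) with the matching condition imposed for every asset of $U$. The equivalence is asserted in this setting in [5, Theorem 7.24]. It fails even with the corrected condition (S), so finiteness of $V$ cannot be dropped from Theorem 1.

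**Example 7.** Let $\eta=0$, $T=1$, and $\Omega=[0,1]$ with Lebesgue measure and $\mathcal F_0$ trivial. Let $U=\{1,1+x,1+x^2,\dots\}$. Take a dense open set $G$ of measure $1/2$, and put
$$X=1_{G^c}-1_G,\qquad D=\{Z\in L^1_+:E[ZX]\le0\}.$$
Then $\rho_0(X)=0$. Condition (S) holds because moments determine a measure on $[0,1]$.

Since $D$ contains all densities supported on $G$, we have $\rho_0(f)=\max f$ for every polynomial $f$. Condition (T), even with a lower limit, would give $X_n\to X$ weak\* and polynomials $f_n\ge X_n$ with $\liminf\max f_n=0$. This forces $X\le0$, which is false.

The separability theorem [5, Theorem 7.27] is deduced there from this failed equivalence. It is nevertheless true.

**Proposition 8.** *If $L^1$ is separable, then $\mathcal A$ is strongly time-consistent with respect to some countable set $U$ of numéraires.*

*Proof.* For each $t$, choose a countable $L^1$-dense subset $\Gamma_t$ of $\{h\in\mathcal A_t:|h|\le1\}$. Put $U=\{1\}\cup\{2+h:h\in\bigcup_t\Gamma_t\}$.

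Given $t$, $v\in U$ and $X$, let $m=\rho_t^v(X)$ and $c>\|X-mv\|_\infty$. Choose $h_n\in\Gamma_t$ with $ch_n\to X-mv$ a.s. Then $X_n=mv+ch_n$ is itself the value of an $\mathcal F_t$-measurable portfolio in $1$, $v$ and $2+h_n$. It converges boundedly to $X$ and satisfies $\rho_t^v(X_n)\le m$. By the Fatou property, $\rho_t^v(X_n)\to m$. ∎
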